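\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks
\begin{document}
\title{On the scaling of polar codes:\\ The escape rate of the erasure channel exists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Bhattacharyya process of the binary erasure channel has an exact escape rate. More precisely, there is a constant $\mu$ such that, for every erasure probability in $(0,1)$ and all $0<a<b<1$, the fraction of the $N$ sub-channels whose Bhattacharyya constant lies in $[a,b]$ is $N^{-1/\mu+o(1)}$. Earlier work gave upper and lower bounds that do not meet, and the heuristic value $\mu\approx3.627$. As a consequence, the gap to capacity under successive cancellation decoding is $N^{-1/\mu+o(1)}$ at every fixed block erasure probability.
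\end{abstract}

\section{Introduction and main result}
A polar code \cite{Ari09} of length $N=2^n$ is obtained by splitting a channel into $N$ sub-channels and sending information over the good ones. For the binary erasure channel BEC($z$), all the sub-channels are again erasure channels. The erasure probability of a uniformly chosen one is given by the Bhattacharyya process
\[
Z_0=z,\qquad Z_{n+1}=T_{B_{n+1}}(Z_n),\qquad T_0(z)=2z-z^2,\quad T_1(z)=z^2,
\]
where $B_1,B_2,\dots$ are independent fair bits. This process converges to $0$ or $1$. For $0<a<b<1$, the fraction of sub-channels that remain un-polarized is measured by
\[
p_n^{a,b}(z)=\mathbb{P}^z(Z_n\in[a,b]).
\]
Hassani, Alishahi and Urbanke \cite{HAU10} define the escape rates $\lambda_l^{\rm BEC}$ and $\lambda_u^{\rm BEC}$ as the lower and upper limits of\footnote{We write $\log$ for the logarithm in base $2$, and entropies are in bits.} $\frac1n\log\sup_{|z'-z|\le\delta}p_n^{a,b}(z')$, assuming $a\le b^2$. Their main theorem is
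\begin{equation}\label{old}
-0.2786\approx\frac1{2\ln2}-1\le\lambda_l^{\rm BEC}\le\lambda_u^{\rm BEC}\le-0.2669,
\end{equation}
and their simulations suggest that both rates equal $-0.2758$. A heuristic computation in \cite{KMTU} gives the corresponding scaling exponent $\mu\approx3.627$. The limit of $\frac1n\log p_n^{a,b}(z)$ for a fixed channel is the subject of \cite[Question~1]{HAU14}. That paper proves the lower bound $3.579$ for the scaling exponent, and Mondelli, Hassani and Urbanke \cite{MHU} prove the upper bound $3.639$ for the BEC. To our knowledge, the limit was not known to exist for any $z$. We show that it exists for every $z$, with no perturbation of the channel and no condition on the interval.

\begin{theorem}\label{main}
There is a constant $\mu$ such that for all $0<a<b<1$ and all $z\in(0,1)$,
\[
\lim_{n\to\infty}\frac1n\log p_n^{a,b}(z)=-\frac1\mu .
\]
The convergence is uniform on compact subsets of $(0,1)$. In particular, $\lambda_l^{\rm BEC}=\lambda_u^{\rm BEC}=-1/\mu$.
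\end{theorem}

The constant is determined by the next theorem, which shows that test function bounds of the kind used in \cite{HAU10,HAU14,MHU} are asymptotically exact from both sides.

\begin{theorem}\label{rates}
Let $V_-(z)=z(1-z)$ and $V_+=V_-^{1/100}$. For every $n\ge1$,
\[
\inf_{0<z<1}\Big(\frac{\E^zV_-(Z_n)}{V_-(z)}\Big)^{1/n}\le2^{-1/\mu}\le\sup_{0<z<1}\Big(\frac{\E^zV_+(Z_n)}{V_+(z)}\Big)^{1/n},
\]
and both bounds converge to $2^{-1/\mu}$.
\end{theorem}

\begin{corollary}\label{gap}
Fix $z,P_e\in(0,1)$. Let $R_N$ be the largest rate of a polar code of length $N$ whose block erasure probability over BEC($z$), under successive cancellation decoding, is at most $P_e$. Then $1-z-R_N=N^{-1/\mu+o(1)}$.
\end{corollary}

Together with \eqref{old} and \cite[Theorem~2]{MHU}, these results give $3.588\le\mu\le3.639$. We do not narrow this numerical range. Nor do we prove the stronger scaling assumption \cite[Assumption~1]{HAU14} that $2^{n/\mu}p_n^{a,b}(z)$ converges.

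The difficulty is to exclude erasure probabilities at which $p_n^{a,b}$ is exponentially larger or smaller than its average. From such a point we construct a stationary Markov chain with extremal growth. A $2$-adic argument and a monodromy argument show that this chain cannot concentrate. Disjoint blocks of a typical bit sequence can then be modified independently, each with a tiny effect on $Z_n$. By the central limit theorem, these modifications make $Z_n$ locally uniform at a positive fraction of the scales. At those scales the growth is the average one, which contradicts extremality.

Several ideas come from the dimension theory of overlapping fractal measures. Smoothing by many independent blocks goes back to Hochman \cite{Hoc}. Placing the blocks so that they act at a common scale is the idea of the variance summation method of Kittle and Kogler, used in their proof \cite{KK} of the exact overlaps conjecture (proved independently in \cite{OAI}). Shmerkin \cite{Shm} obtained bounds valid at every point for self-similar measures, and Rapaport \cite{Rap} treated the dimension for analytic systems. Separating compositions by their non-linearity is an idea of \cite{BKT}, and comparing forward and backward entropies is in the spirit of \cite{FH}. We do not use the theorems of these papers; our proofs rely only on classical results.

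Section~\ref{Do} sets up the notation and states the auxiliary lemmas. Section~\ref{Se} derives the main results from them, and Section~\ref{App} proves the lemmas.

\section{Definitions, notations and preliminary lemmas}\label{Do}
A constant is \emph{absolute} if it depends only on $T_0$ and $T_1$. The value of $C$ may change from line to line.

\subsection{The maps $\phi_u$ and three growth rates}
For a binary word $u=u_1\cdots u_n$ let $T_u=T_{u_n}\circ\dots\circ T_{u_1}$, and write $\omega_n=B_1\cdots B_n$. We use the coordinate $x=\ln\frac z{1-z}$, in which $T_u$, $T_u^{-1}$ and $Z_n$ are denoted by $\phi_u$, $\psi_u$ and $X_n$. We have
\[
\phi_0(x)=x+\ln(2+e^x)=-\phi_1(-x),\qquad\phi_0'=\frac2{2-z},\qquad\phi_1'=\frac2{1+z},
\]
so $1<\phi_i'<2$. Call the letter $0$ \emph{inward} at $x\le0$, and the letter $1$ inward at $x>0$. The inward letter moves $x$ in the direction of the origin by an amount between $\ln2$ and $\ln3$. The other letter at least doubles $|x|$. Repeated inward letters bring $x$ to $[-\ln3,\ln3]$ within $|x|/\ln2+1$ steps, with bounded total derivative. After that they keep it there, with derivative at least $8/7$ per step.

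Since $\psi_1'=\frac{1+\sqrt z}2$ and $\psi_1''/\psi_1'=\frac{\sqrt z(1-\sqrt z)}2$, we have $|\psi_i''/\psi_i'|\le1-\psi_i'$ for $i=0,1$. By induction, $|\psi_u''/\psi_u'|\le1$ for every word $u$. Integrating, we find that if $t=\phi_u'(x)|x'-x|\le\frac12$, then
\begin{equation}\label{dist}
|\phi_u(x')-\phi_u(x)|\le2t,\qquad|\ln\phi_u'(x')-\ln\phi_u'(x)|\le2t.
\end{equation}

Let $Pf=\frac12(f\circ\phi_0+f\circ\phi_1)$, so that $P^nf(x)=\E^xf(X_n)$. We regard $V_\pm$ as functions of $x$. Then $\frac14e^{-|x|}\le V_-\le e^{-|x|}$, $V_-\le V_+\le1$, and $\frac34V_-\le PV_-\le V_-$. By concavity $PV_+\le V_+$, and $PV_+/V_+\to2^{-0.99}$ as $|x|\to\infty$. Fix a compact interval $K\supset[-10,10]$ outside which $PV_+\le2^{-0.98}V_+\le0.51V_+$. Then
\begin{equation}\label{last}
P^nV_+\le0.51^nV_++\sum_{t<n}0.51^{n-1-t}P^t\one_K.
\end{equation}
Let $K^+$ be the closed $1$-neighborhood of $K$, and let $\chi_0>0$ be the minimum of $\log\phi_0'$ and $\log\phi_1'$ on $K$. Define
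\[
\Lambda_-=\lim_n\inf_x\Big(\frac{P^nV_-}{V_-}\Big)^{1/n},\qquad
\Lambda_+=\lim_n\sup_x\Big(\frac{P^nV_+}{V_+}\Big)^{1/n},\qquad
\Lambda=\limsup_n\Big(\int_KP^nV_-\,dx\Big)^{1/n}.
\]
By Fekete's lemma the first two limits exist, and they are respectively the supremum and the infimum of their sequences. Also $\frac34\le\Lambda_-\le\Lambda_+\le1$.

If $0<\theta<\Lambda_-$, choose $k$ with $P^kV_-\ge\theta^kV_-$ and put $w=\sum_{t<k}\theta^{-t}P^tV_-$. This function is continuous and satisfies
\begin{equation}\label{w}
V_-\le w\le CV_-,\qquad\theta w\le Pw\le w.
\end{equation}
The following lemma allows us to pass from $K$ to an arbitrary interval.

\begin{lemma}[Every interval is reachable]\label{reach}
Let $0<a<b<1$ and let $F\subset(0,1)$ be compact. There is $n_0$ such that for all $z\in F$ and $n\ge n_0$, some word $u$ of length $n$ satisfies $T_u(z)\in(a,b)$.
\end{lemma}

\subsection{Stationary chains}
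Let $\pi$ be the law of a pair $(X,B)\in\R\times\{0,1\}$ such that $X$ and $\phi_B(X)$ have the same law $\eta$. It defines a stationary Markov chain, in which $B_{t+1}$ is drawn from $\pi(\cdot|X_t)$ and $X_{t+1}=\phi_{B_{t+1}}(X_t)$. We write $\Q$ for the law of this chain, and $\Q(\omega_n|X_0)$ for the conditional probability of the observed word. Put
\[
H=H(B_1|X_0),\qquad\chi=\E_\Q\log\phi'_{B_1}(X_0).
\]
The chain is \emph{rich} if it is ergodic and $H\ge0.57$. Note that $\log(2\Lambda_-)\ge\log\frac32>0.584$.

\begin{lemma}[Extremal chains]\label{extremal}
(a) There is a rich chain with $H\ge\log(2\Lambda_+)$.

(b) For every $\delta\in(0,0.005)$ there is a rich chain with $H\ge\log(2\Lambda_-)-2\delta$ such that $P^nV_+(x)=O((2^\delta\Lambda_-)^n)$ for $\eta$-almost every $x$.
\end{lemma}

\begin{lemma}[Properties of rich chains]\label{basic}
For a rich chain, $\eta(\R\setminus K)<0.44$, $\chi_0/2\le\chi\le1$, and $X_n=o(n)$ almost surely. Moreover, $\eta$ has no atoms.
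\end{lemma}

The next two lemmas show that typical words can be partly distinguished by their end points, at an exponential resolution. Let $I_\ell(x)$ be the dyadic interval of length $2^{-\ell}$ containing $x$. We call it a \emph{cell of level $\ell$}.

\begin{lemma}[Separation of words]\label{sep}
There are absolute constants $d,C$ with the following property. Let $u\ne v$ be words of length $n$, and let $t$ be the last position at which they differ. For every $\delta>0$, the set
\[
\{x:\ \phi_{u_1\cdots u_t}(x)\in K^+,\ |\phi_u(x)-\phi_v(x)|\le\delta\}
\]
is covered by $d$ intervals of length $C(2^n\delta)^{1/d}$.
\end{lemma}

\begin{lemma}[Entropy of the end point]\label{entropy}
There is an absolute integer $A$ such that every rich chain satisfies $H(I_{Ak}(X_k)|X_0)\ge0.13k-o(k)$ as $k\to\infty$.
\end{lemma}

\subsection{Trees and boxes}
Fix $M=2^m\ge16$ and $\gamma>0$. A \emph{tree of height $0$} is a point, and has width $0$. A \emph{tree of height $r+1$ and width $\Delta$} is a subset of an interval of length $\Delta$ which is the union of two trees of height $r$ and width at most $\Delta/M$, lying at distance at least $\Delta/M$ from each other. The \emph{widths} of a tree are the positive widths occurring in this recursive description.

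A \emph{$(J,\kappa)$-sum} is a random variable
\[
Y=y+Y_1+\dots+Y_J+E,
\]
where $y$ is constant, $|E|\le2^{-7\kappa}$, and the $Y_i$ are independent. Each $Y_i$ is required to be uniform on a tree of height at least $\gamma\kappa$ whose widths lie in $[2^{-6\kappa},2^{-3\kappa}]$. Throughout, $\kappa$ is a multiple of $m$.

\begin{lemma}[Independent modifications]\label{boxes}
There are absolute constants $M,\gamma$, and constants $C_J$ depending only on $J$, such that the following holds for every rich chain, every $J$, and all large $\kappa$. There is $n\in[\kappa,C_J\kappa]$, and for each $x$ a family of disjoint subsets of $\{0,1\}^n$ called the \emph{boxes} of $x$, such that:

(a) if $u$ is uniform in a box of $x$, then $\phi_u(x)$ is a $(J,\kappa)$-sum;

(b) with $\Q$-probability at least $\gamma$, the word $\omega_n$ lies in a box of $X_0$.
\end{lemma}

From now on $M$ and $\gamma$ have these values.

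\subsection{The process stopped at a given scale}
We will exclude the two cases
\[
(+):\ \Lambda_+>\Lambda,\qquad\qquad(-):\ \Lambda_-<\Lambda.
\]
Assume that one of them holds, and read the sign $\pm$ accordingly. For $0<\epsilon<0.05$ let $\theta=2^{\pm\epsilon}\Lambda_\pm>0.7$. For the process with fair bits started at $x$, let $\tau=\tau_\rho$ be the first time $t\ge0$ with $\phi'_{\omega_t}(x)\ge1/\rho$. Define
\[
G_\rho(x)=\E^x\big[\theta^{-\tau}V_\pm(X_\tau);\ \tau<\infty\big].
\]
Let $\rho\le1$. If $\tau>t$, then at most $\log(1/\rho)/\chi_0$ of the points $X_0,\dots,X_{t-1}$ lie in $K$. Since $V_+(X_t)2^{0.98\#\{j<t:X_j\notin K\}}$ is a supermartingale, we get
\begin{equation}\label{slow}
\E^x[V_+(X_t);\ \tau>t]\le0.51^t\rho^{-1/\chi_0}V_+(x).
\end{equation}
In particular $0<G_\rho<\infty$. The next lemma says that refining the scale costs at most a constant factor, while averaging over an interval gains a power.

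\begin{lemma}[Local averages]\label{local}
There is an absolute $c\in(0,1)$ such that for each $\epsilon$ there is $C$ with the following properties.

(a) $(G_\rho(x)/V_\pm(x))^{\pm1}\le C$ for all $\rho$ and $x$. If $\rho\le1$, $\rho'\le\rho/10$ and $|x'-x|\le\rho/4$, then $(G_{\rho'}(x')/G_\rho(x))^{\pm1}\le C$.

(b) For infinitely many integers $R$, for all $\rho\le1$ and all $x$,
\[
\Big(\frac1{G_\rho(x)}\cdot\frac2\rho\int_{x-\rho/4}^{x+\rho/4}G_{\rho/R}(x')\,dx'\Big)^{\pm1}\le CR^{-c}.
\]
\end{lemma}

\begin{lemma}[Averages over a sum of trees]\label{sums}
There is an absolute $c_0>0$ such that for each $\epsilon$ there is $J$ with the following property. For all large $\kappa$ and every $(J,\kappa)$-sum $Y$,
\[
\Big(\frac{\E\,G_{2^{-7\kappa}}(Y)}{\E\,V_\pm(Y)}\Big)^{\pm1}\le2^{-c_0\kappa}.
\]
\end{lemma}

\section{Proof of the main results}\label{Se}
\subsection{Proof of Theorem~\ref{rates}}
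We show that $\Lambda_+\le\Lambda\le\Lambda_-$. The three rates then coincide, and we define $\mu$ by $\Lambda=2^{-1/\mu}$. In each of the two arguments we fix a small $\epsilon$, take $J$ from Lemma~\ref{sums}, choose a rich chain, and let $\kappa\to\infty$. We put $\rho=2^{-7\kappa}$ and take $n$ from Lemma~\ref{boxes}.

\subsubsection{Lower bound}
Suppose that $\Lambda_-<\Lambda$. Take a chain from Lemma~\ref{extremal}(b), with $\delta$ small. With probability tending to $1$, we have $\Q(\omega_n|X_0)=2^{-Hn+o(n)}$ and $X_n=o(n)$. By Lemma~\ref{boxes}(b), we can therefore choose $x$ such that:
\begin{itemize}
\item the boxes of $x$ contain at least $2^{Hn-o(n)}$ words $u$ with $V_-(\phi_u(x))=2^{-o(n)}$;
\item $P^kV_+(x)\le C(2^\delta\Lambda_-)^k$ for all $k$, with $C$ independent of $\kappa$.
\end{itemize}
Applying Lemma~\ref{sums} to each box, we obtain
\[
\sum_{|u|=n}G_\rho(\phi_u(x))\ge2^{c_0\kappa+Hn-o(n)}\ge2^{c_0\kappa-2\delta n-o(n)}(2\Lambda_-)^n.
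\]
On the other hand, \eqref{slow} gives $G_\rho\le V_++\sum_{t\le C_1\kappa}\theta^{-t}P^tV_+$ with an absolute $C_1$. The same sum is therefore at most
\[
(2\Lambda_-)^n\,2^{\delta n+(\epsilon+\delta)C_1\kappa+o(\kappa)}.
\]
Hence $c_0\le(\epsilon+\delta)C_1+3\delta C_J$. This is false if we first choose $\epsilon<c_0/(2C_1)$, which fixes $J$, and then choose $\delta$ small.

\subsubsection{Upper bound}
Suppose that $\Lambda_+>\Lambda$, and take a chain from Lemma~\ref{extremal}(a). With $\Q$-probability tending to $1$,
\[
\tau=7\kappa/\chi+o(\kappa),\qquad\Q(\omega_\tau|X_0)=2^{-H\tau+o(\kappa)},\qquad V_+(X_\tau)=2^{-o(\kappa)}.
\]
Now $G_\rho(x)$ is the sum of $(2\theta)^{-|u|}V_+(\phi_u(x))$ over the stopped words $u$, and $2\theta\le2^{H+\epsilon}$. It follows that $G_\rho\ge2^{-15\epsilon\kappa/\chi_0}$ on a set of $\eta$-measure tending to $1$. Since $X_n$ has law $\eta$, we can choose $x$ whose boxes contain at least $2^{Hn-o(n)}$ words $u$ with $\phi_u(x)$ in this set. Summing Lemma~\ref{sums} over the boxes gives
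\[
2^{Hn-15\epsilon\kappa/\chi_0-o(n)}\le2^{-c_0\kappa}2^nP^nV_+(x)\le2^{-c_0\kappa+o(n)}(2\Lambda_+)^n.
\]
Hence $c_0\le15\epsilon/\chi_0$, which is false for small $\epsilon$.

\subsection{Proof of Theorem~\ref{main}}
Fix a small $\epsilon>0$, and let $z$ range over a compact set. By Theorem~\ref{rates},
\[
(\Lambda-\epsilon)^k/C\le P^kV_-(x)\le P^kV_+(x)\le C(\Lambda+\epsilon)^k.
\]
The indicator of a compact interval is at most $CV_+$, so the upper bound follows.

For the lower bound, take $n_0$ from Lemma~\ref{reach} with $F$ corresponding to $K$, and put $k=n-n_0$. By \eqref{last}, for large $n$ there is $t<k$ with
\[
P^t\one_K(x)\ge0.51^{t-k}(\Lambda-\epsilon)^k/(Ck).
\]
Comparing with $P^t\one_K(x)\le C(\Lambda+\epsilon)^t$ gives $k-t=O(\epsilon k+\log k)$. By Lemma~\ref{reach},
\[
p_n^{a,b}(z)\ge2^{-(n-t)}P^t\one_K(x)\ge(\Lambda-\epsilon)^n2^{-O(\epsilon n+\log n)}.
\]
Letting $\epsilon\to0$ completes the proof.

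\subsection{Proof of Corollary~\ref{gap}}
For achievability we follow \cite{MHU}. Use the sub-channels with erasure probability at most $N^{-2}$, so that the block erasure probability is at most $1/N$. Since $\E^zZ_n=z$, the gap to capacity is at most $N^{-2}+\mathbb{P}^z(N^{-2}<Z_n<1-N^{-2})$. For $0<\beta\le1/100$, inequality \eqref{last} holds for $V_-^\beta$ with a suitable compact interval in place of $K$. By Theorem~\ref{main} and Markov's inequality, the gap is at most $N^{2\beta-1/\mu+o(1)}$. Now let $\beta\to0$.

For the converse, let $\mathcal I$ be the information set and let $Z^{(i)}$ be the erasure probabilities of the sub-channels. Each polarization step maps a pair of erasure indicators to its maximum and its minimum. This operation is monotone and preserves the sum. So the number of erased sub-channels in $\mathcal I$ changes by at most $1$ when one channel erasure is changed. This number vanishes with probability at least $1-P_e$, and McDiarmid's inequality gives $\sum_{i\in\mathcal I}Z^{(i)}=O(\sqrt N)$. Therefore
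\[
N(1-z)-|\mathcal I|=\sum_{i\notin\mathcal I}(1-Z^{(i)})-\sum_{i\in\mathcal I}Z^{(i)}\ge\tfrac14Np_n^{1/4,3/4}(z)-O(\sqrt N).
\]
Since $\Lambda\ge\frac34>2^{-1/2}$, the claim follows from Theorem~\ref{main}.

\section{Appendix}\label{App}
\subsection{Proof of Lemma~\ref{reach}}
Call $D(z)=-\log z$ the \emph{depth} of $z$. Then $D(T_1z)=2D(z)$ and $D(T_0z)=D(z)-1+\varepsilon(z)$, where $0.7z\le\varepsilon(z)\le z$ for $z\le0.1$. Also $T_0^k(z)=1-(1-z)^{2^k}$.

We first reach $(a,b)$ from any point, without prescribing the length. Choose a real $t$ with $1-\exp(-2^{-t})\in(a,b)$. By the formula for $T_0^k$, it suffices to reach arbitrarily small points whose depth is arbitrarily close to $t$ modulo $1$. Let $j$ be large. Square until $z\le2^{-j-1}$, and choose a \emph{deficit} $s\in[0,2^{-j})$ with $2^j(D(z)+s)\equiv t\pmod1$.

Now perform $j$ rounds. In each round, apply $T_0$ as often as possible while the sum $\Sigma$ of the corrections $\varepsilon$ stays at most $s$. Then apply $T_1$, and replace $s$ by $2(s-\Sigma)$. A round doubles $D(z)+s$ modulo $1$. If $T_0$ is not applied, then $s<z$, and the new deficit is at most $2z$. Otherwise the point reached before squaring is at most $3\Sigma$, so $s<4\Sigma$ by maximality. The new deficit is then at most $\frac32s$ and the new point is at most $9s^2$. Thus $\max(s,2z)$ grows by a factor of at most $\frac32$ per round, and it is at most $(3/4)^j$ at the end. This proves the claim.

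By compactness there are $k$ and $\delta>0$ such that the $\delta$-neighborhood of each point of $[\frac14,\frac34]$ is mapped into $(a,b)$ by some word of length at most $k$.

Given $z\in F$ and a large $n$, square $j=O(\log n)$ times to reach a depth $D\in[0.3n,0.6n)$. Then apply the word $0^{i_1}10^{i_2}10^{i_3}$, where $4i_1+2i_2+i_3=\lfloor4D\rfloor$ and $i_2\in\{0,1,2\}$. The total length $j+2+\lfloor4D\rfloor-3i_1-i_2$ can be given any value in $[n-k,n]$. For these values $i_1=(4D-n)/3+O(\log n)$, so $0\le i_1\le D-n/10$. The corrections before the last squaring are therefore exponentially small. Whatever the length, the end point is
\[
1-\exp(-2^{\lfloor4D\rfloor-4D})+o(1),
\]
and the main term lies in $[\frac14,\frac34]$. Append the word belonging to this main term, and choose the length so that the total is $n$.

\subsection{Proof of Lemma~\ref{extremal}}
We begin with a general construction. Suppose that, for infinitely many $n$, we have a point $x_n\in K$ and a random word of length $n$ with entropy at least $H_0n-o(n)$, such that the orbit of $x_n$ satisfies $\E|X_n|=O(n)$. Let $\pi_n$ be the law of $(X_t,B_{t+1})$ for $t$ uniform in $\{0,\dots,n-1\}$. By the chain rule and concavity, $H(B|X)\ge H_0-o(1)$ under $\pi_n$.

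Let $\pi$ be a limit point on $[-\infty,\infty]\times\{0,1\}$, where both maps fix $\pm\infty$. It is stationary. Conditional entropy is the infimum of $-\E\log q(B|X)$ over positive continuous kernels $q$, hence it is upper semicontinuous. So $H(B|X)\ge H_0$ under $\pi$.

The points $\pm\infty$ carry no entropy. Indeed, for large $L$, an outward step from $|x|>L$ increases $\log\max(|x|,L)$ by at least $1$, and no step decreases it by more than $C/L$. Its total expected increase is $O(\log n)$. Such outward steps therefore have frequency at most $C/L+o(1)$, and the letter is deterministic at $\pm\infty$. Finally, the ergodic components of $\pi$ share its transition probabilities, so their entropies average to that of $\pi$.

For (a), the probability of first visiting $K$ at time $t$ is at most $C\,0.51^tV_+(x)$. With \eqref{last}, this gives $\limsup_n(\sup_KP^n\one_K)^{1/n}\ge\Lambda_+$. Apply the construction to the uniform law on the words that lead from a nearly maximizing $x_n\in K$ into $K$. Then take an ergodic component with entropy at least $\log(2\Lambda_+)$.

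For (b), suppose that $P^nV_-\ge\theta_1^n/C$ on $K$ for all $n$, with $\theta_1\le1$. Along inward letters, until $K$ is reached, we have $2^{-t}V_-(X_t)\ge V_-(x)/4$. So $P^nV_-\ge\theta_1^nV_-/C$ on $\R$, and $\theta_1\le\Lambda_-$. Consequently, for infinitely many $n$ there is $x_n\in K$ with $P^nV_-(x_n)\le\Lambda_-^n2^{o(n)}$.

Put $\theta_0=2^{-\delta^2}\Lambda_-$ and $\bar\theta=2^\delta\Lambda_-$, and take $w$ as in \eqref{w} for $\theta_0$. Define the closed sets
\[
F_L=\{x:\ P^kw(x)\le\bar\theta^kw(x)\text{ for }1\le k\le L\},\qquad F=\bigcap_LF_L.
\]
Let $L=\lfloor\sqrt n\rfloor$. Starting from $x_n$, build a word by successive moves. At a point $x\in F_L$ put $k=1$. At any other point take a $k\le L$ that violates the inequality, and call the move \emph{special}. In both cases append a word $v$ of length $k$, with probability proportional to $w(\phi_v(x))$. Stop once the length is at least $n$.

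A resulting word $u$, of which $S$ letters belong to special moves, has probability at most
\begin{equation}\label{prob}
(2\theta_0)^{-|u|}(\theta_0/\bar\theta)^S\,w(\phi_u(x_n))/w(x_n).
\end{equation}
Summing over $u$ gives
\[
\E(\bar\theta/\theta_0)^S\le\sum_{t=n}^{n+L}\theta_0^{-t}P^tw(x_n)/w(x_n)\le2^{\delta^2n+o(n)},
\]
so $\E S\le\delta n+o(n)$ by Jensen's inequality. By \eqref{prob}, the entropy of $u$ is at least $n\log(2\theta_0)+\E|\phi_u(x_n)|-C$. It is also at most $n+L$. Hence the first $n$ letters satisfy the hypotheses of the construction, with $H_0=\log(2\theta_0)$.

Outside special moves the orbit lies in $F_L$. So the limit gives mass at least $1-\delta$ to $F\cup\{\pm\infty\}$. The components that live on $\R\setminus F$ contribute at most $\delta$ to the entropy. Some component therefore has $\eta(F)>0$ and $H\ge H_0-\delta$. The set where $P^nV_-=O(\bar\theta^n)$ contains $F$ and is invariant under both maps. It has full measure by ergodicity, and \eqref{last} transfers the bound to $V_+$.

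\subsection{Proof of Lemma~\ref{basic}}
The increment $\Delta=\log V_+(X_1)-\log V_+(X_0)$ is bounded above. If $\log V_+$ is truncated from below, the increment has mean zero by stationarity. Fatou's lemma thus gives $\E_\Q\Delta\ge0$. By the ergodic theorem $\frac1n\log V_+(X_n)\to\E_\Q\Delta$, and this limit is at most $0$. Hence $\E_\Q\Delta=0$ and $X_n=o(n)$. Gibbs' inequality now gives
\[
0.57\le H+\E_\Q\Delta\le\int\log\frac{2PV_+}{V_+}\,d\eta\le1-0.98\,\eta(\R\setminus K).
\]
This proves the bounds on $\eta(\R\setminus K)$ and on $\chi$.

Suppose that $\eta$ has an atom. By ergodicity, the chain is then an irreducible recurrent chain on a countable set. Since $H>0$, some $z\in(0,1)$ is fixed by two maps $T_u,T_v$ whose words have different first letters. In particular, $z$ is an algebraic integer. The distinct words $uv$ and $vu$ have the same length and both fix $z$. Cancel their longest common suffix, using injectivity on $(0,1)$. We obtain
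\[
y^2=2y'-y'^2,
\]
where $y$ and $y'$ are images of $z$ under two words of equal length, and $y'$ lies on a cycle.

The polynomials $T_0$ and $T_1$ agree modulo $2$. So $y\equiv y'\pmod2$, and $y^2\equiv y'^2\pmod4$, in $\mathbb Z[z]$. It follows that $2$ divides $y'(1-y')$. At a prime above $2$, either $y'$ or $1-y'$ therefore has positive valuation. Both $T_0$ and $T_1$ strictly increase this valuation. This is impossible on a cycle.

\subsection{Proof of Lemma~\ref{sep}}
Since $\phi_i'>1$, a point $x$ of the set gives a point $x'=\phi_{u_1\cdots u_t}(x)\in K^+$ with $|\psi_{u_1\cdots u_t}(x')-\psi_{v_1\cdots v_t}(x')|\le\delta$. It suffices to cover these points $x'$. We may thus assume that $u$ ends in $1$ and $v$ ends in $0$, and work in the coordinate $z$. Put $\Psi_u=T_u^{-1}$ and
\[
f=\frac{\Psi_u-\Psi_v}{\max(\Psi_u'(\frac12),\Psi_v'(\frac12))}.
\]
The denominator is at least $2^{-n}$, so we have to cover the set $\{|f|\le2^n\delta\}$ within the compact interval corresponding to $K^+$.

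The critical values of $T_u$ lie in $\{0,1\}$. Hence $\Psi_u$ continues analytically along every path in $\mathbb C\setminus\{0,1\}$. Each branch on a simply connected domain is injective, being a right inverse of $T_u$. By Koebe's distortion theorem, $\Psi_u''/\Psi_u'$ is locally bounded on the universal cover, uniformly in $u$. So the normalized maps $(\Psi_u-\Psi_u(\frac12))/\Psi_u'(\frac12)$ form a normal family there, and so do the functions $f'$.

We claim that no sequence of functions $f'$ tends to $0$. Otherwise, along a subsequence, the normalized maps for $u$ and for $v$ have a common non-constant limit $\Psi$. Let $\gamma_0$ and $\gamma_1$ be the circles $|z|=\frac12$ and $|z-1|=\frac12$, based at $\frac12$. We compare the values of $\Psi$ after continuation along $\gamma_0$, and along $\gamma_0$ followed by $\gamma_1$.
\begin{itemize}
\item Write $\Psi_u(z)=\Psi_{u'}(\sqrt z)$. After $\gamma_0$, the root has become $-\sqrt z$. Along $\gamma_1$ it traces a closed loop in the left half-plane, where the branches of $\Psi_{u'}$ are single-valued. So the two values of $\Psi$ are equal.
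\item Write $\Psi_v(z)=\Psi_{v'}(\zeta)$ with $\zeta=1-\sqrt{1-z}$. After $\gamma_0$, the point $\zeta$ is back at $1-2^{-1/2}$. Along $\gamma_1$ it traces a half circle to $1+2^{-1/2}$. On a thin simply connected neighborhood of this arc, the normalized branches of $\Psi_{v'}$ are injective and converge to $\Psi(2\zeta-\zeta^2)$. The limit is injective by Hurwitz's theorem. So the two values of $\Psi$ are different.
\end{itemize}
This contradiction proves the claim.

By compactness, there are $d_0$ and $c>0$ such that $\max_{1\le j\le d_0}|f^{(j)}|\ge c$ throughout our interval, for every $f$. The derivatives of orders $1,\dots,d_0+1$ are uniformly bounded. The interval thus splits into boundedly many pieces, on each of which $|f^{(j)}|\ge c/2$ for some $1\le j\le d_0$. On such a piece, $\{|f|\le s\}$ consists of at most $j$ intervals by Rolle's theorem. Their total length is $O(s^{1/j})$ by van der Corput's sublevel estimate. The lemma follows.

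\subsection{Proof of Lemma~\ref{entropy}}
Call a word of length $n$ \emph{central} for $x$ if at most $0.44n$ of the $n$ successive images of $x$ lie outside $K$. By Lemma~\ref{basic}, almost surely $\omega_n$ is central for $X_0$ for all large $n$. We use the following counting fact.

\smallskip
($*$) Let $\mathcal W$ be a set of words of equal length. Suppose that, for each $u\in\mathcal W$, at most $s$ positions occur as the last disagreement of $u$ with another word of $\mathcal W$. Then $|\mathcal W|\le2^s$.
\smallskip

\noindent Indeed, when the words are read backwards they form a binary tree with at most $s$ branchings on each path.

Let $f(x,\ell)=-\log\eta(I_\ell(x))$. The main step is to show that, for an absolute $\alpha>0$,
\begin{equation}\label{dim}
\liminf_{\ell\to\infty}f(X_0,\ell)/\ell\ge\alpha\qquad\text{almost surely.}
\end{equation}
Let $h\ge H$ be the entropy rate of $(B_t)$. Since $X_n=o(n)$ and $\chi>0$, the bound $|\psi_u''/\psi_u'|\le1$ gives $\psi_{\omega_n}(0)\to X_0$. Thus $X_1$ is a function of $B_2,B_3,\dots$, and by the Markov property $h=H(B_1|B_2,B_3,\dots)=H(B_1|X_1)$. The ergodic theorem and the Shannon--McMillan--Breiman theorem give, almost surely,
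\[
\Q(\omega_n|X_0)=2^{-Hn+o(n)},\qquad\Q(\omega_n|X_n)=2^{-hn+o(n)},\qquad\Q(\omega_n)=2^{-hn+o(n)}.
\]
Put $\beta=0.02/(d+1)$, $L=2(d+3)$ and $\xi=\beta/(4L)$.

\subsubsection{The case $h-H\ge\xi$}
Choose a kernel $q(i|x)$, uniformly continuous and bounded away from $0$, with $-\E_\Q\log q(B_1|X_0)\le H+0.1\xi$. Choose $n_0$ such that $\log q$ varies by at most $0.1\xi$ on intervals of length $2^{-n_0}$. The orbits of the points of $I_{n+n_0}(X_0)$ under $\omega_n$ stay $2^{-n_0}$-close. So, almost surely for large $n$, the chain with kernel $q$ started at the left end of this cell gives $\omega_n$ probability at least $2^{-(H+0.3\xi)n}$.

Each cell has at most $2^{(H+0.3\xi)n}$ such words, and at most $2^{\xi n/2}$ cells have mass at least $2^{-\xi n/2}$. These cells account for at most $2^{(h-0.2\xi)n}$ words. Since $\Q(\omega_n)\le2^{-(h-0.1\xi)n}$ eventually, the Borel--Cantelli lemma gives $f(X_0,n+n_0)\ge\xi n/2$ for all large $n$.

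\subsubsection{The case $h-H<\xi$}
Let $\mathcal T_n$ be the event that $\omega_n$ is central for $X_0$, that $|X_n|<n$, and that
\[
\Q(\omega_n)\ge2^{-(h+\xi)n},\qquad\max\{\Q(\omega_n|X_0),\Q(\omega_n|X_n)\}\le2^{-(h-2\xi)n}.
\]
Almost surely it holds for all large $n$. Summing over the at most $2^{(h+\xi)n}$ possible words gives the following.

\smallskip
($**$) Attach to each word at most $s$ cells, each of mass at most $2^{-t}$. The probability that $\mathcal T_n$ holds and $X_0$ lies in a cell attached to $\omega_n$ is at most $s2^{3\xi n-t}$. The same is true for $X_n$.
\smallskip

We claim that, for large $n$ and all $\ell\ge n$,
\begin{equation}\label{step}
\Q\big(\mathcal T_n,\ f(X_0,\ell)\ge4\xi n,\ f(X_0,(d+3)\ell)\le\beta n\big)\le Cn2^{-\xi n}.
\end{equation}
Let $\mathcal A$ be the union of the cells of level $(d+3)\ell$ with mass at least $2^{-\beta n}$. Let $\mathcal A'$ be the union of the cells of level $(d+2)\ell$ with mass at least $2^{-2\beta n}$. The set $\phi_u(\mathcal A)$ meets at most $2^{\beta n+1}$ cells of level $(d+2)\ell$. By ($**$), we may therefore assume that $X_n\in\mathcal A'$, at the cost of a probability $2^{1+(3\xi-\beta)n}$.

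For a word $u$ and an integer $-n\le j<n$, let $S(u,j)$ be the set of $x\in\mathcal A$ for which $u$ is central and $\phi_u(x)\in\mathcal A'\cap[j,j+1)$. Call $u$ \emph{spread} if some $S(u,j)$ contains points $x_0,\dots,x_d$ at mutual distance at least $2^{-\ell}$. Fix such points for each spread word. Record their cells in $\mathcal A$ and the cells of their images in $\mathcal A'$. There are at most $2^{3\beta(d+1)n}=2^{0.06n}$ possible records.

Let $u\ne v$ have the same record, and let $t$ be their last disagreement. At the points $x_i$ of $u$ we have $|\phi_u(x_i)-\phi_v(x_i)|\le2^{1-(d+2)\ell}$. The orbits of these points under $u$ stay within distance $1$ of each other, since the maps expand. If $\phi_{u_1\cdots u_t}(x_0)\in K$, then Lemma~\ref{sep} covers the $d+1$ points by $d$ intervals shorter than $2^{-\ell}$, which is impossible. Hence $\phi_{u_1\cdots u_t}(x_0)\notin K$. By ($*$), each record belongs to at most $2^{0.44n}$ words. So there are at most $2^{n/2}$ spread words, and their probability on $\mathcal T_n$ is at most $2^{(1/2-h+2\xi)n}\le2^{-\xi n}$.

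If $u$ is not spread, then $\bigcup_jS(u,j)$ meets at most $6dn$ cells of level $\ell$. Apply ($**$) to those of mass at most $2^{-4\xi n}$. This proves \eqref{step}.

Now take $n_0$ large. Since $\eta$ has no atoms, we can choose $\ell_0$ such that $f(X_0,\ell_0)\ge4\xi n_0$ with probability close to $1$. Put
\[
n_{j+1}=Ln_j,\qquad\ell_{j+1}=(d+3)\max(\ell_j,n_j).
\]
As $\beta n_j=4\xi n_{j+1}$, it follows from \eqref{step} that, with probability close to $1$, we have $f(X_0,\ell_j)\ge4\xi n_j$ for all $j$. Also $\ell_{j+1}/n_{j+1}=\frac12\max(\ell_j/n_j,1)$, so $\ell_j\le n_j$ eventually. Therefore $\liminf_\ell f(X_0,\ell)/\ell\ge4\xi/L$. Thus \eqref{dim} holds in both cases with $\alpha=4\xi/L$.

\subsubsection{Conclusion}
Choose an integer $A$ with $(A-1)/d>5/\alpha+1$. Let $E_k$ be the union of the sets in Lemma~\ref{sep}, over all pairs of words of length $k$, with $\delta=2^{-Ak}$. For large $k$ it meets at most $2d4^k$ cells of level $\lceil5k/\alpha\rceil$. By \eqref{dim}, with probability tending to $1$ the cell of $X_0$ at this level has mass at most $2^{-2.5k}$. Hence $\eta(E_k)\to0$.

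If $x\notin E_k$, then by ($*$) at most $2^{0.44k}$ central words map $x$ into a given cell of level $Ak$. Thus $H(\omega_k|X_0,I_{Ak}(X_k))\le0.44k+o(k)$. Since $H(\omega_k|X_0)=Hk\ge0.57k$, the lemma follows.

\subsection{Proof of Lemma~\ref{boxes}}
Put $c_1=1/(40(A+1))$, and choose $m\ge4$ with $\log3\le c_1m$. Let $r=\lfloor c_1\kappa/m\rfloor$ and $\gamma=c_1/(2m)$.

\subsubsection{Finding trees}
Suppose that a subset of $[0,1)$ contains no tree of height $j+1$ with widths in $\{1,M^{-1},\dots,M^{1-q}\}$. Then it meets at most $3^qM^j$ of the $M$-adic intervals of length $M^{-q}$. To see this, split $[0,1)$ into $M$ equal parts. The parts containing a tree of height $j$ are pairwise adjacent, so there are at most two of them. By induction on $q$, the count is at most $2\cdot3^{q-1}M^j+M\cdot3^{q-1}M^{j-1}$. In particular, a set with no tree of height $r$ with widths in $[2^{-\kappa},1]$ meets at most $2^{2c_1\kappa}$ cells of level $\kappa$.

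\subsubsection{Placing the blocks}
For $k\ge1000\kappa$, let $D$ be $\log\phi'_{\omega_k}(X_0)$ rounded down to a multiple of $2^{-4\kappa}$. Put $\mathcal H(\ell)=H(I_\ell(X_k)|X_0,D)$. For large $\kappa$ we have $H(D)\le0.005k$, so $\mathcal H(Ak)\ge0.12k$ by Lemma~\ref{entropy}. Also $\mathcal H(\lceil0.01k\rceil)\le0.02k$, since $X_k=o(k)$. Hence there is an integer $\ell=\ell(k)\in[0.01k,Ak]$ with
\begin{equation}\label{window}
\mathcal H(\ell+\kappa)-\mathcal H(\ell)\ge4c_1\kappa.
\end{equation}
For $1\le j\le J_0=\lceil2J/c_1\rceil$, let $k_j=L^j\kappa$, where $L\ge1000$ is a large absolute integer. Block $j$ is the time interval of length $k_j$ that ends
\[
g_j=\lfloor(\ell(k_j)-4\kappa)/\chi\rfloor
\]
steps before time $n=g_{J_0}+k_{J_0}$. Since $0.005k_j\le g_j\le2Ak_j/\chi_0$, the blocks are disjoint for large $L$, and $n\le C_J\kappa$.

The blocks and the gaps between them cut $[0,n]$ into \emph{pieces}, at times $0=t_0<t_1<\dots<t_{2J_0}=n$. Put $\delta_i=2^{-4\kappa-\chi(n-t_i)}$. If block $j$ ends at time $t_i$, then $\delta_i$ is within a factor $2$ of $2^{-\ell(k_j)}$.

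\subsubsection{Partitioning the words}
Given $x$ and a word $u$ of length $n$, we define a rounded orbit. Write $x=y_0+\delta_0e_0$ and, if $v$ is the $i$-th piece of $u$,
\[
\phi_v(y_{i-1})=y_i+\delta_ie_i,\qquad y_i\in\delta_i\mathbb Z,\quad e_i\in[0,1).
\]
Let $s_i$ be $\log\phi_v'(y_{i-1})$ rounded down to a multiple of $2^{-4\kappa}$. We call $(y_{i-1},y_i,s_i)$ the \emph{label} of $v$, and $e_i$ its \emph{offset}.

For each $i$ and each label, consider all words with that label. Repeatedly remove $2^r$ of them whose offsets form a tree of height $r$ with widths in $[2^{-\kappa},1]$, until this is no longer possible. Call the remaining words \emph{leftovers}. Their offsets meet at most $2^{2c_1\kappa}$ cells of level $\kappa$. All words of one tree lead to the same $y_i$. Hence, for each $x$, the set $\{0,1\}^n$ is partitioned into products whose factors are trees or single leftovers, and the labels are constant on each product.

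By the ergodic theorem there is a function $\varpi(\kappa)=o(\kappa)$ such that, with probability tending to $1$, the true log-derivative of the chain over each piece is within $\varpi-1$ of $\chi(t_i-t_{i-1})$. Call a product \emph{regular} if $|s_i-\chi(t_i-t_{i-1})|\le\varpi$ for all $i$. Let $x_i$ be the true orbit at time $t_i$. On a regular product, \eqref{dist} gives, by induction on $i$, that $|x_i-y_i|\le\delta_i2^{o(\kappa)}$ and
\begin{equation}\label{linear}
x_i-y_i=\delta_ie_i+2^{s_i}(x_{i-1}-y_{i-1})+O(\delta_i2^{-4\kappa+o(\kappa)}).
\end{equation}
It also shows that $s_i$ differs from the true log-derivative by at most $2^{-4\kappa+o(\kappa)}$. The same induction along the chain shows that $\omega_n$ lies in a regular product with probability tending to $1$.

Iterating \eqref{linear}, we find that on a regular product
\[
\phi_u(x)=y_{2J_0}+\sum_i\nu_ie_i+O(2^{-8\kappa+o(\kappa)}),
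\]
with constants $\nu_i=2^{-4\kappa+o(\kappa)}$. Take the regular products with at least $J$ tree factors, and subdivide them by fixing the words in all but $J$ of these factors. The resulting sets are the boxes, and they satisfy (a).

\subsubsection{The probability of the boxes}
Consider a block $[t_{i-1},t_i]$, with its level $\ell$ and its rounded log-derivative $D$. Condition on $X_{t_{i-1}}$, $D$ and $I_\ell(X_{t_i})$. In the regular case, these data leave only $2^{o(\kappa)}$ possibilities for the label. If the block is moreover a leftover, then by \eqref{linear} they leave only $2^{2c_1\kappa+o(\kappa)}$ possibilities for $I_{\ell+\kappa}(X_{t_i})$. In all cases there are at most $2^\kappa$ possibilities. By stationarity and \eqref{window},
\[
4c_1\kappa\le2c_1\kappa+o(\kappa)+\kappa\,\Q(\text{the block belongs to a tree}).
\]
So each block belongs to a tree with probability at least $c_1$. With probability at least $c_1/2$, at least $c_1J_0/2\ge J$ blocks do. This proves (b).

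\subsection{Proof of Lemma~\ref{local}}
In case $(+)$ we have $G_\rho\le\sum_t\theta^{-t}P^tV_+\le CV_+$. In case $(-)$, take $w$ from \eqref{w} and stop the submartingale $\theta^{-t}w(X_t)$ at $\tau$. By \eqref{slow} the unstopped paths are negligible, so $G_\rho\ge V_-/C$. This is the first part of (a).

Now let $\rho'\le\rho/10$ and $|x'-x|\le\rho/4$. Run the process from $x$ and from $x'$ with the same bits, and let $\tau=\tau_\rho$ be the stopping time for $x$. When $\tau$ is finite, $1/\rho\le\phi'_{\omega_\tau}(x)\le2/\rho$. By \eqref{dist}, up to time $\tau$ the two orbits are within distance $1$ and their derivatives agree within a factor $e$. So the second process has not reached the derivative $1/\rho'$, and
\begin{equation}\label{markov}
G_{\rho'}(x')=\E\big[\theta^{-\tau}G_{\varrho}(\phi_{\omega_\tau}(x'));\ \tau<\infty\big],\qquad\varrho=\rho'\phi'_{\omega_\tau}(x')\le6\rho'/\rho.
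\end{equation}
The second part of (a) follows from the first.

For (b), note that $\phi_{\omega_\tau}$ maps $[x-\rho/4,x+\rho/4]$ onto an interval that contains the $\frac1{11}$-neighborhood of $X_\tau$ and lies in its $1$-neighborhood. By \eqref{markov}, it suffices to prove the following, with a bounding function independent of $\varrho\le6/R$.
\begin{itemize}
\item In case $(+)$, $G_\varrho$ lies below a function whose integral over $[x-1,x+1]$ is at most $CR^{-c}V_+(x)$.
\item In case $(-)$, $G_\varrho$ lies above a function whose integral over $[x-\frac1{11},x+\frac1{11}]$ is at least $R^cV_-(x)/C$.
\end{itemize}

In case $(+)$, let $R=2^{k+3}$. Then $G_\varrho\le g=\sum_{t\ge k}\theta^{-t}P^tV_+$. Fix $\Lambda_1$ with $\max(\Lambda,0.51)<\Lambda_1<\Lambda_+$. For $x\le0$ we have $x/2<\psi_1(x)<1$, and symmetrically for $\psi_0$. So there is a word $v$ of length $O(\log(2+|x|))$ with $\psi_v([x-1,x+1])\subset K$. Consequently
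\[
\int_{x-1}^{x+1}P^tV_-\le4^{|v|}\int_KP^{t+|v|}V_-\le C(2+|x|)^C\Lambda_1^t.
\]
By \eqref{last} the same bound holds for $V_+$. Hence $\int_{x-1}^{x+1}g\le C(2+|x|)^C(\Lambda_1/\Lambda_+)^k$. This suffices when $|x|\le c_2k$, for a small absolute $c_2$. When $|x|>c_2k$ and $k$ is large, every orbit from $[x-1,x+1]$ avoids $K$ for $j=\lfloor c_2k/3\rfloor$ steps. On this interval we then have $g\le C\theta^{-j}P^jV_+\le C(0.51/0.75)^jV_+$, which also suffices.

In case $(-)$, fix $\Lambda_2\in(\Lambda_-,\Lambda)$. There are infinitely many $k$ with $\int_KP^kV_-\ge\Lambda_2^k$. Follow inward letters from $x$ until the orbit is in $[-\ln3,\ln3]$ and the derivative exceeds a large absolute constant. This gives a word $v$ such that
\[
|v|\le|x|/\ln2+C,\qquad\psi_v(K)\subset[x-\tfrac1{11},x+\tfrac1{11}],\qquad\phi_v'\le C\text{ on }\psi_v(K).
\]
Let $R$ be a large constant multiple of $2^k$. For $x'\in\psi_v(K)$, the process does not stop during $v$ or during the next $k$ steps. By (a),
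\[
G_\varrho(x')\ge2^{-|v|}\theta^{-k}P^kV_-(\phi_v(x'))/C.
\]
Since $2^{-|v|}\ge V_-(x)/C$, the integral is at least $(\Lambda_2/\Lambda_-)^kV_-(x)/C$. In both cases the exponent $c$ does not depend on $\epsilon$.

\subsection{Proof of Lemma~\ref{sums}}
Take a large $R$ as in Lemma~\ref{local}(b), and put $J=R^{10}$ and $L=\lceil3\log R\rceil$. Let $S=Y-E$. For $q\ge q_0=3\kappa/m$, let $\mathcal F_q$ reveal, for each $i$, the largest subtree of width at most $M^{-q}$ that contains $Y_i$. Given $\mathcal F_q$, the $Y_i$ are independent and uniform on these subtrees. Define
\[
S_q=\E[S|\mathcal F_q],\qquad\rho_q=8JM^{-q},\qquad\Gamma_q=G_{\rho_q}(S_q).
\]
For $q'>q$, both $S_{q'}$ and $S$ are within $\rho_q/8$ of $S_q$. So Lemma~\ref{local}(a) gives
\begin{equation}\label{free}
(\Gamma_{q'}/\Gamma_q)^{\pm1}\le C.
\end{equation}

Call $i$ \emph{active} at level $q$ if its subtree has width greater than $M^{-q-1}$. Call $q$ \emph{good} if at least $\gamma J/2$ indices are active. For every outcome, each $i$ is active at $\gamma\kappa$ or more levels. All these levels lie in $[q_0,2q_0]$, which contains at most $\kappa$ integers. So every outcome has at least $\gamma\kappa/2$ good levels.

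Condition on $\mathcal F_q$, with $q$ good. An active index has variance at least $M^{-2q-4}/4$. The standard deviation $\sigma$ of $S$ therefore lies between $\sqrt JM^{-q}/C$ and $\sqrt JM^{-q}$. By the Berry--Esseen theorem, the distribution function of $S$ is within $O(R^{-5})$ of the Gaussian one. Also $\rho_{q+L}\le\sigma/(10R)$ for large $R$.

Tile the line by intervals $\mathcal J_j$, $j\in\mathbb Z$, of length $\sigma/2$, with $\mathcal J_0$ centered at $S_q$. Cut each of them into $4R$ equal parts. If $S$ lies in a given part, then Lemma~\ref{local}(a) gives $(\Gamma_{q+L}/G_{\sigma/R}(x'))^{\pm1}\le C$ for every $x'$ in that part. For $|j|\le2R+1$, both parts of Lemma~\ref{local} together give
\[
\Big(\frac1{\Gamma_q}\cdot\frac2\sigma\int_{\mathcal J_j}G_{\sigma/R}\Big)^{\pm1}\le CR^{-c}.
\]
In case $(-)$, we use only $\mathcal J_0$, each part of which has probability at least $1/(CR)$. In case $(+)$, each part of $\mathcal J_j$ has probability at most $C(e^{-|j|}+R^{-4})/R$. The event $|S-S_q|>R\sigma$ has probability at most $R^{-2}$, and on it we use \eqref{free}. In both cases we obtain
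\begin{equation}\label{gain}
\big(\E[\Gamma_{q+L}|\mathcal F_q]/\Gamma_q\big)^{\pm1}\le CR^{-c},
\end{equation}
where $C$ does not depend on $R$.

Let $q_1$ be the first good level, and let $q_{i+1}$ be the first good level after $q_i+L$. These are stopping times. For large $R$ and $\kappa$, every outcome has at least $k=\lceil\gamma\kappa/(7\log R)\rceil$ of them. Apply \eqref{gain} at $q_1,\dots,q_k$, and \eqref{free} in between. Use Lemma~\ref{local}(a) to compare $\Gamma_{q_0}$ with $\E V_\pm(Y)$, and $G_{2^{-7\kappa}}(Y)$ with $\Gamma_{q_k+L}$. This yields
\[
\Big(\frac{\E\,G_{2^{-7\kappa}}(Y)}{\E\,V_\pm(Y)}\Big)^{\pm1}\le C(CR^{-c})^k\le C2^{-c\gamma\kappa/14},
\]
provided $R$ is so large that $C\le R^{c/2}$. The lemma follows with $c_0=c\gamma/15$.

\end{document}
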